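\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{microtype}
\usepackage{nicefrac}
\usepackage{mathtools}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\las}{\operatorname{ac}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Part}{\mathcal{P}}

\title{Flipping Non-Crossing Spanning Trees: \\ New Upper and Lower Bounds on the Diameter}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{New Bounds on the Diameter for Non-Crossing Spanning Trees}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{flip graph, non-crossing spanning tree, diameter, conflict graph}

\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Two non-crossing spanning trees on $n$ points in convex position are related by a flip if they differ in exactly one edge.
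The diameter of the resulting flip graph is $(\gamma-o(1))n$ for a constant $\gamma$.
It was known that $\gamma\le\nicefrac53$ [Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber; SODA 2025] and that $\gamma\ge\nicefrac{11}{7}$ [Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber; SoCG 2026].
We improve both bounds and obtain
\[
    1.5842<\nicefrac{141}{89}\le\gamma\le\nicefrac85=1.6 .
\]

For the upper bound, we show that the conflict graph of any two trees has ten acyclic sets that cover each vertex at least four times.
As a consequence, $\nicefrac85\cdot(n-1)$ flips always suffice.
For the lower bound, we build conflict graphs recursively from triangulated polygons.
The interval of possible values of $\gamma$ shrinks by a factor of more than six, but the exact value remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A reconfiguration problem asks how one structure can be turned into another by small steps, each of which again yields a valid structure.
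The structures and the steps form the vertices and edges of a \emph{flip graph}, whose diameter is the number of steps needed in the worst case.
For triangulations of a convex polygon, this number is known exactly~\cite{STT,Pournin}.
For non-crossing spanning trees on the same points, even its leading term is unknown.

Fix $n$ points in convex position.
By a \emph{tree} we mean a spanning tree on these points whose straight-line edges do not cross.
A \emph{flip} replaces one edge of a tree by another edge so that the result is again a tree.
We write $\F_n$ for the flip graph and $\dist(T,T')$ for the distance of two trees in it.

Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} associated a directed \emph{conflict graph} with every pair of trees.
They proved that the limit $\gamma=\lim_{n\to\infty}\diam(\F_n)/n$ exists and equals $2-\rho$, where $\rho$ is the largest number such that every conflict graph has an acyclic set containing a $\rho$-fraction of its vertices.
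A partition into three acyclic sets gave them $\gamma\le\nicefrac53$, and an example with nine vertices gave $\gamma\ge\nicefrac{14}{9}$.
Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber~\cite{BDKUV} raised the lower bound to $\nicefrac{11}{7}$.
To our knowledge, $\nicefrac{11}{7}$ and $\nicefrac53$ are the best bounds to date; see also the recent account in~\cite{Happy}.

We improve both.
Our first result lowers the upper bound, with no assumption on the trees.

\begin{theorem}\label{thm:upper}
Any two non-crossing spanning trees $T,T'$ on $n\ge3$ points in convex position satisfy $\dist(T,T')\le\nicefrac85\cdot(n-1)$.
\end{theorem}

The proof refines the spine, that is, the point set laid out on a line, into a hierarchy of intervals.
Every vertex of the conflict graph is represented by two of these intervals.
Any choice of one bit per interval then yields an acyclic set, and ten suitable choices cover every vertex four times.

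Our second result shows that $\nicefrac{11}{7}$ is not the right constant, and that \cref{thm:upper} is within one percent of the truth.

\begin{theorem}\label{thm:lower}
The flip graph $\F_n$ has diameter at least $(\nicefrac{141}{89}-o(1))n$.
\end{theorem}

Here we use linear programming duality and study a random acyclic set that contains every vertex with probability at least $\rho$.
If $\rho>\nicefrac{37}{89}$, a recursive construction forces such a set to meet certain families of vertices with ever larger probability, which eventually exceeds~$1$.
\cref{table:bounds} compares the old and the new bounds.

\begin{table}[htb]
\caption{Bounds on $\gamma=\lim_{n\to\infty}\diam(\F_n)/n$.}
\label{table:bounds}
\centering
\begin{tabular}{|| l || c | c ||}
\hline
source & lower bound & upper bound\\
\hline\hline
\cite{Hernando} and \cite{AvisFukuda} & $\nicefrac32$ & $2$\\
\cite{BMPW} & & $1.96$\\
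\cite{BKUV} & $\nicefrac{14}{9}\approx1.5556$ & $\nicefrac53\approx1.6667$\\
\cite{BDKUV} & $\nicefrac{11}{7}\approx1.5714$ & \\
this work & $\nicefrac{141}{89}\approx1.5843$ & $\nicefrac85=1.6$\\
\hline
\end{tabular}
\end{table}

\subparagraph{Outline.}
\cref{sec:related} reviews earlier work.
In \cref{sec:concepts}, we recall conflict graphs and translate them into systems of red and blue chords.
We prove \cref{thm:upper} in \cref{sec:upper} and \cref{thm:lower} in \cref{sec:lower}.
Open problems are collected in \cref{sec:conclusion}.

\subsection{Related work}\label{sec:related}

\subparagraph{Diameter.}
The bound $2n-4$ of Avis and Fukuda~\cite{AvisFukuda} holds for all point sets in general position.
For convex position, Hernando, Hurtado, M\'arquez, Mora, and Noy~\cite{Hernando} gave the lower bound $\lfloor\nicefrac{3n}{2}\rfloor-5$.
The upper bound was reduced by lower-order terms in~\cite{ABB,BGNP}, and by a linear term in~\cite{BMPW}, before conflict graphs were introduced in~\cite{BKUV}.
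Smaller bounds hold for special trees.
In particular, $\nicefrac{14}{9}\cdot(n-1)$ flips suffice if one of the two trees is \emph{stacked}~\cite{BDKUV}.
If the two edges of a flip must not cross, or must share an endpoint, the best upper bounds are $\nicefrac53\cdot n-2$ and $\nicefrac74\cdot(n-1)$, respectively~\cite{ADV}.

\subparagraph{Shortest flip sequences.}
Computing $\dist(T,T')$ is NP-hard~\cite{BDKUV}.
Shortest sequences may have to use auxiliary edges that are not on the convex hull~\cite{Structural}, and may have to remove an edge common to both trees~\cite{Happy}.
By the results of~\cite{BKUV}, neither phenomenon affects the value of $\gamma$.

\subparagraph{Techniques.}
We take from~\cite{BKUV} the reduction to conflict graphs, the distinction between above, below, and crossing pairs, and the idea of blowing up gaps.
Three-colouring an auxiliary outerplanar graph is the key step for stacked trees in~\cite{BDKUV}; we do this at every node of our hierarchy.
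The hierarchy itself resembles Baker's peeling of a planar graph into outerplanar layers~\cite{Baker}.
Our lower bound accumulates a small surplus over many short odd cycles.
In this it is similar in spirit to the construction in~\cite{BDKUV}, and to Jones's triangle-free planar graphs with small independence number~\cite{Jones}.

\section{Fundamental concepts: Conflict graphs and chord systems}\label{sec:concepts}

\subparagraph*{Conflict Graphs.}
The following definitions are from~\cite{BKUV}.
Identify the points, in their order along the convex hull, with the integers $1,\dots,n$ on a line, and view edges as intervals.
An edge \emph{covers} whatever it contains.
For $1\le i<n$, \emph{gap $i$} is the open interval $(i,i+1)$.
Given trees $T$ and $T'$, let $e_i\in T$ and $e'_i\in T'$ be the shortest edges that cover gap $i$.
Each edge of a tree is assigned to exactly one gap in this way.
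The edge $e_i$ or $e_i'$ is \emph{near} if exactly one of its endpoints lies in $\{i,i+1\}$.

The vertices of the \emph{conflict graph} $H=H(T,T')$ are the gaps $i$ for which $e_i$ and $e'_i$ are distinct and both near.
There is an arc from $i$ to $j\ne i$ in each of the following cases.
\begin{description}
    \item[type 1] $e_i$ crosses $e'_j$.
    \item[type 2] $e'_j$ covers $e_i$, and $e_i$ covers gap $j$.
    \item[type 3] $e_i$ covers $e'_j$, and $e'_j$ covers gap $i$.
\end{description}
A vertex set is \emph{acyclic} if it induces no directed cycle, and $\las(H)$ is the maximum size of an acyclic set.
The only result on flips that we need is the following.

\begin{theorem}[{\cite[Theorem 2.1]{BKUV}}]\label{thm:BKUV}
Let $T,T'$ be trees on $n$ points with conflict graph $H$.
\begin{romanenumerate}
    \item If $V(H)$ is empty, then $\dist(T,T')\le\frac32(n-1)$. Otherwise, \\ $\dist(T,T')\le\max\big\{\frac32,\,2-\frac{\las(H)}{|V(H)|}\big\}(n-1)$.
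    \item If $V(H)$ is non-empty, then there is a constant $c$, depending only on $T$ and $T'$, such that $\diam(\F_{\bar n})\ge\big(2-\frac{\las(H)}{|V(H)|}\big)\bar n-c$ for all $\bar n\ge1$.
\end{romanenumerate}
\end{theorem}

Throughout, $\rho$ denotes the infimum of $\las(H)/|V(H)|$ over all non-empty conflict graphs.
We will show that $\nicefrac25\le\rho\le\nicefrac{37}{89}$.

\subparagraph*{Chord Systems.}
It is convenient to work in a model with only one type of conflict.
A \emph{chord system} is a finite set of \emph{items}.
Each item $x$ consists of three points on a circle: a \emph{pivot} $g_x$, a \emph{red tip} $a_x$, and a \emph{blue tip} $b_x$.
Its \emph{red chord} is $g_xa_x$, and its \emph{blue chord} is $g_xb_x$.
We require that all points are distinct and that no two chords of the same colour cross.

There is a \emph{conflict} $x\to y$ if the red chord of $x$ crosses the blue chord of $y$.
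A set of items is \emph{acyclic} if it contains no directed cycle of conflicts.
Only the cyclic order of the points matters.
We may therefore cut the circle open into a line, with the clockwise direction becoming left to right.

The next two lemmas allow us to pass between the two models.

\begin{lemma}\label{lem:to-system}
For every conflict graph $H$, there is a chord system with item set $V(H)$ in which every arc of $H$ is a conflict.
\end{lemma}
\begin{proof}
For $i\in V(H)$, let $g_i=i+\nicefrac12$.
Let $a_i$ and $b_i$ be the endpoints of $e_i$ and $e'_i$, respectively, that are not in $\{i,i+1\}$.
So the two chords arise from $e_i$ and $e'_i$ by shortening one end by $\nicefrac12$.
If $e_i$ covers another edge of $T$, then that edge does not cover gap $i$, and hence it is also covered by the red chord of $i$.
Thus no two red chords cross, and likewise no two blue chords cross.

Consider an arc from $i$ to $j$.
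If it has type~1, then the four endpoints of $e_i$ and $e'_j$ alternate.
They still do so after two of them have moved by $\nicefrac12$ into different gaps.

If the arc has type~2, assume by mirror symmetry that $j$ is the left endpoint of $e'_j$.
Then $j$ is also the left endpoint of $e_i$.
As $e_i$ is near and $i\ne j$, gap $i$ lies at the right end of $e_i$.
Hence $a_i<g_j<g_i<b_j$, and the red chord of $i$ crosses the blue chord of $j$.
Type~3 is the same with the roles of $T$ and $T'$ exchanged.

Finally, separate coinciding tips by a small perturbation, ordering them so that chords of the same colour do not cross.
This preserves all crossings.
\end{proof}

\begin{lemma}\label{lem:random}
In every chord system, there is a random acyclic set that contains each item with probability at least $\rho$.
\end{lemma}
\begin{proof}
Give the items non-negative weights $w_x$ with sum $w$, and let $w^*$ be the maximum weight of an acyclic set.
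By the minimax theorem, it suffices to show that $w^*\ge\rho w$.
By continuity and scaling, we may assume that all weights are positive integers.

Let $m$ be the number of items and let $N\ge1$.
Replace each pivot $g_x$ by $Nw_x+1$ consecutive copies.
Join these copies to $a_x$ in one graph and to $b_x$ in another.
This gives two non-crossing forests.
Complete them to trees $T$ and $T'$ by adding edges between consecutive points.

Call the $Nw_x$ gaps between the copies of $g_x$ the \emph{gaps of $x$}.
Neither tree has an edge between two copies of $g_x$, as this would close a cycle.
Hence the shortest edge of $T$ covering a gap of $x$ joins $a_x$ to the endpoint of the gap that is farther from $a_x$.
The same holds for $T'$ and $b_x$.
So all gaps of $x$ are vertices of $H=H(T,T')$.
Moreover, a conflict $x\to y$ yields an arc of type~1 from every gap of $x$ to every gap of $y$.

Consequently, the items that have a gap in a given acyclic set of $H$ form an acyclic set.
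Fewer than $3m$ gaps belong to no item, so $\rho Nw\le\las(H)\le Nw^*+3m$.
Now let $N\to\infty$.
\end{proof}

\subparagraph*{Shortest Cycles.}
An item $x$ is \emph{positive} if $g_x,b_x,a_x$ appear in this clockwise order, and \emph{negative} otherwise.
Minimal obstructions to acyclicity have a very simple shape.

\begin{lemma}\label{lem:cycle}
Every set of items that is not acyclic contains items $x_1,\dots,x_k$, $k\ge2$, whose points $g_i,a_i,b_i$ appear in the cyclic order
\[
    g_1,\,a_2,\,b_1,\quad g_2,\,a_3,\,b_2,\quad\dots,\quad g_k,\,a_1,\,b_k .
\]
If this order is clockwise, then all $k$ items are positive. Otherwise all are negative.
\end{lemma}
\begin{proof}
Take a shortest directed cycle in the set and number its items backwards, with indices modulo $k$.
The cycle is induced.
So the blue chord of $x_i$ crosses the red chord of $x_{i+1}$, and there are no further crossings among the $2k$ chords.

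Let $K_i$ be the union of these two crossing chords.
Their endpoints appear in the order $g_i,a_{i+1},b_i,g_{i+1}$ along an arc $I_i$ of the circle with ends $g_i$ and $g_{i+1}$.
The union of all $K_j$ with $j\ne i$ meets $K_i$ exactly in $g_i$ and $g_{i+1}$, and it stays connected when these two points are removed.
Of the four regions into which $K_i$ cuts the disk, it therefore lies in the one that is incident to both $g_i$ and $g_{i+1}$.
Hence $I_i$ contains no further point of the $k$ items.

It follows that $I_1,\dots,I_k$ are distinct arcs between consecutive pivots, so they tile the circle.
This gives the stated order, from which the last claim can be read off.
\end{proof}

\section{A new upper bound}\label{sec:upper}

In this section, we prove the following covering statement.

\begin{proposition}\label{prop:cover}
Every chord system has ten acyclic sets such that each item lies in at least four of them.
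\end{proposition}

By \cref{lem:cycle}, the union of an acyclic set of positive items and an acyclic set of negative items is acyclic.
A reflection exchanges positive and negative items.
We may thus assume that all items are positive.
After cutting the circle open, each item $x$ has one of three types:
\[
    \text{A: }\ g_x<b_x<a_x,\qquad\quad
    \text{B: }\ b_x<a_x<g_x,\qquad\quad
    \text{C: }\ a_x<g_x<b_x .
\]
These are the positive ones among the above, below, and crossing pairs of~\cite{BKUV}.

\subsection{A hierarchy of blocks}

We define partitions $\Part_0,\Part_1,\dots$ of the set of all points into intervals, called \emph{blocks}.
The partition $\Part_0$ has a single block.
An item is \emph{intact at level $t$} if its three points lie in one block of $\Part_t$.

For odd $t$, consider the red chords of the items that are intact at level $t-1$.
For each inclusion-maximal one among these chords, the points that it covers form a block of $\Part_t$.
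Every remaining point forms a block by itself.
For even $t\ge2$, we do the same with the blue chords.

Each partition refines the previous one.
No red chord has the same endpoints as a blue chord, so every block of level $t\ge1$ with at least two points is split at level $t+1$.
We stop when all blocks are single points.
Blocks of different levels are regarded as different, even if they are equal as sets.
They form a rooted tree under inclusion, and we speak of parents, children, and siblings.

Reflecting the line and exchanging the colours swaps the types A and B and preserves type C.
It also swaps the rules for odd and even levels.
All definitions below respect this symmetry, so in proofs we may choose the parity of one level.

A chord is \emph{cut at level $t$} if its endpoints lie in one block of $\Part_{t-1}$ but in different blocks of $\Part_t$.
If $t$ is the first level at which an item $x$ is not intact, we say that $x$ \emph{leaves} the block of $\Part_t$ that contains $g_x$.

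\begin{lemma}\label{lem:cut}
Blue chords are cut at odd levels and red chords at even levels.
If $x$ leaves a block $P$ of level $t$, then its two chords are cut at levels $t$ and $t+1$, and $\{g_x\}$ is a child of $P$.
\end{lemma}
\begin{proof}
By symmetry, let $t$ be odd.
Since $x$ is intact at level $t-1$, its red chord lies within $P$.
So its blue chord is cut at level $t$.
Any other blue chord that has both ends in $P$ and covers $g_x$ would cross the blue chord of $x$.
Hence $\{g_x\}$ is a block of $\Part_{t+1}$, and the red chord of $x$ is cut at level $t+1$.
\end{proof}

We assign two blocks to each item $x$.
\begin{itemize}
    \item $\alpha(x)$ contains the \emph{left} end of the red chord of $x$ and has the level at which this chord is cut.
    \item $\beta(x)$ contains the \emph{right} end of the blue chord of $x$ and has the level at which this chord is cut.
\end{itemize}
For a set $U$ of blocks, let $S(U)$ consist of
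\begin{itemize}
    \item the items $x$ of type A with $\alpha(x)\in U$ and $\beta(x)\notin U$,
    \item the items $x$ of type B with $\alpha(x)\notin U$ and $\beta(x)\in U$, and
    \item the items $x$ of type C with $\alpha(x)\notin U$ and $\beta(x)\notin U$.
\end{itemize}

\begin{lemma}\label{lem:acyclic}
For every set $U$ of blocks, $S(U)$ is acyclic.
\end{lemma}
\begin{proof}
Suppose not, and take $x_1,\dots,x_k\in S(U)$ as in \cref{lem:cycle}, numbered so that $g_1<\dots<g_k$.
Then $g_i<a_{i+1}<b_i<g_{i+1}$ for all $i<k$.
Moreover, either $b_k<g_1$ or $g_k<a_1<b_k$.

Let $t$ be the first level at which $g_1$ and $g_k$ lie in different blocks.
By symmetry, let $t$ be odd.
Let $P\in\Part_{t-1}$ and $R\in\Part_t$ be the blocks containing $g_k$.
Then $P$ contains all points between $g_1$ and $g_k$, while $g_1\notin R$.
By \cref{lem:cut}, every red chord within $P$ lies within a single block of $\Part_t$.

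Let $i$ be the largest index with $g_i\notin R$.
The red chord of $x_{i+1}$ lies within $P$ and hence within $R$.
It covers $b_i$, so $b_i\in R$.
Thus the blue chord of $x_i$ is cut at level $t$, and $\beta(x_i)=R$.
Since $g_i<b_i$, the item $x_i$ has type A or C.
Therefore $R\notin U$.

Now consider $x_k$.
Its red chord lies within $P$, so it is cut after level $t$.
By \cref{lem:cut}, its blue chord is not cut before level $t$, which means that $b_k\in P$.
If $g_k<a_1<b_k$, then the red chord of $x_1$ lies within $P$ and covers both $g_1$ and $g_k$, contradicting the choice of $t$.
Hence $b_k<g_1$.
So $x_k$ has type B, its blue chord is cut at level $t$, and $\beta(x_k)=R$.
This gives $R\in U$, a contradiction.
\end{proof}

\subsection{Colouring the blocks}

It remains to choose ten good sets $U$.
For this we need to know how the blocks $\alpha(x)$ and $\beta(x)$ are positioned.
Order the blocks of each odd level from left to right, and those of each even level from right to left.
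The words \emph{precede}, \emph{later}, and \emph{last} refer to this order.

For a block $P$, let $G_P$ be the graph on the children of $P$ in which two children are adjacent if a chord joins them.
By \cref{lem:cut}, all these chords have the same colour.
So no two edges of $G_P$ have alternating ends, and $G_P$ is outerplanar.

Let $x$ be an item that leaves $P$.
By \cref{lem:cut}, one of the blocks $\alpha(x),\beta(x)$ has the same level as $P$; call it $Q(x)$.
The other one is a child of $P$; call it $R(x)$.
If $x$ has type C, we call $Q(x)$ a \emph{target} of $P$.

\begin{lemma}\label{lem:position}
Let $x$ and $y$ be items that leave $P$.
\begin{alphaenumerate}
    \item The child $\{g_x\}$ precedes $R(x)$ and is adjacent to it in $G_P$.
    \item If $x$ has type A or B, then $Q(x)=P$. If $x$ has type C, then $Q(x)$ is a later sibling of $P$, adjacent to $P$ in the graph of their parent.
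    \item If $\{g_x\}$ precedes $\{g_y\}$ and $y$ has type C, then $x$ has type C, and $Q(x)$ equals or precedes $Q(y)$.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
By symmetry, let the level of $P$ be even.
Then the blue chord of $x$ lies within $P$, but its red chord does not.
This rules out type B, so $g_x<b_x$.
Hence $R(x)=\beta(x)$ is the child that contains $b_x$, which proves~(a).

The left end of the red chord is $g_x\in P$ for type A.
For type C it is $a_x$, which lies in a sibling to the left of $P$.
This proves~(b).

In~(c) we have $a_y<g_x<g_y$.
Red chords do not cross, so $a_y<a_x<g_y$.
As $a_x\notin P$, the tip $a_x$ lies between $a_y$ and $P$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:colour}
One can assign to every block $P$ a four-element set $\kappa(P)\subseteq\{1,\dots,10\}$ such that, for every item $x$, the sets $\kappa(\alpha(x))$ and $\kappa(\beta(x))$
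\begin{itemize}
    \item are disjoint if $x$ has type A or B, and
    \item share at least two elements if $x$ has type C.
\end{itemize}
\end{lemma}
\begin{proof}
We proceed level by level.
Together with $\kappa(P)$, we choose a partition of the other six elements into pairs $\pi_0(P),\pi_1(P),\pi_2(P)$.
Call a target $Q$ of $P$
\begin{itemize}
    \item \emph{close} if $\pi_0(P)\subseteq\kappa(Q)\subseteq\kappa(P)\cup\pi_0(P)$, and
    \item \emph{spread} if $\kappa(Q)$ meets each of $\pi_0(P)$, $\pi_1(P)$, and $\pi_2(P)$.
\end{itemize}
We maintain the following invariant for every block $P$.
\begin{quote}
    Each target of $P$ is close or spread, and all close targets precede all spread targets.
\end{quote}
The root has no targets, so its sets can be chosen arbitrarily.
Now suppose that the level of $P$ has been handled.
Write $\pi_i=\pi_i(P)$ and $W=\kappa(P)\cup\pi_0$.

\smallskip\noindent\emph{Splitting the children.}
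Consider the items $x$ of type C that leave $P$ and for which $Q(x)$ is close.
The \emph{front} consists of all children of $P$ up to and including the last child $\{g_x\}$ with such an $x$.
It is empty if there is no such $x$.
The remaining children form the \emph{back}.
By \cref{lem:position}(c) and the invariant, every other item that leaves $P$ has its pivot in the back.

Colour each of the two parts with the colours $0,1,2$ so that
\begin{itemize}
    \item adjacent children in the same part get different colours, and
    \item every child with a neighbour in the other part gets colour $1$ or $2$.
\end{itemize}
To do so for one part, merge the other part into a single vertex.
As we merge a prefix or a suffix of the order, the graph remains outerplanar and hence $3$-colourable.
Name the colours so that the merged vertex has colour $0$.

\smallskip\noindent\emph{Choosing the sets.}
For a child $R$ of colour $c$ in the back, let
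\[
    \kappa(R)=(\pi_0\cup\pi_1\cup\pi_2)\setminus\pi_c
    \qquad\text{and}\qquad \pi_0(R)=\pi_c ,
\]
and split $\kappa(P)$ arbitrarily into the pairs $\pi_1(R)$ and $\pi_2(R)$.

For the front, partition $W$ into pairs $\sigma_0,\sigma_1,\sigma_2$ such that $\sigma_1$ and $\sigma_2$ each contain one element of $\pi_0$.
For a child $R$ of colour $c$ in the front, let
\[
    \kappa(R)=W\setminus\sigma_c
    \qquad\text{and}\qquad \pi_0(R)=\sigma_c .
\]
Split $\pi_1\cup\pi_2$ into pairs $\pi_1(R)$ and $\pi_2(R)$ that each contain one element of $\pi_1$ and one of~$\pi_2$.

\smallskip\noindent\emph{The invariant holds for the children.}
Let $Q$ be a target of a child $R$.
By \cref{lem:position}(b), $Q$ is a later neighbour of $R$ in $G_P$.
If $Q$ and $R$ lie in the same part, then $\kappa(Q)$ and $\kappa(R)$ arise from the same six-element set by removing different pairs of its partition.
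So $Q$ is close.

Otherwise $R$ is in the front, $Q$ is in the back, and both have colour $1$ or $2$.
Then $\kappa(Q)$ contains $\pi_0$, so it meets $\pi_0(R)$.
It also contains $\pi_1$ or $\pi_2$, so it meets both $\pi_1(R)$ and $\pi_2(R)$.
Hence $Q$ is spread.
The order is as required, because the front precedes the back.

\smallskip\noindent\emph{The claim holds for every item $x$ that leaves $P$.}
First let $\{g_x\}$ be in the back.
Then so is $R(x)$ by \cref{lem:position}(a), and $\kappa(R(x))$ is the union of two of the pairs $\pi_0,\pi_1,\pi_2$.
If $x$ has type A or B, this set is disjoint from $\kappa(Q(x))=\kappa(P)$.
If $x$ has type C, then $Q(x)$ is spread, and $\kappa(Q(x))$ meets both pairs.

Now let $\{g_x\}$ be in the front.
Then $x$ has type C and $Q(x)$ is close.
If $R(x)$ is in the front, then $\kappa(Q(x))$ and $\kappa(R(x))$ are four-element subsets of the six-element set $W$, so they share at least two elements.
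If $R(x)$ is in the back, then it has the neighbour $\{g_x\}$ in the front.
Hence its colour is $1$ or $2$, and both sets contain $\pi_0$.
\end{proof}

\begin{proof}[Proof of \cref{prop:cover}]
For $j=1,\dots,10$, let $U_j$ be the set of blocks $P$ with $j\in\kappa(P)$.
The ten sets $S(U_j)$ are acyclic by \cref{lem:acyclic}.
By \cref{lem:colour}, an item $x$ of type A lies in $S(U_j)$ for all four $j\in\kappa(\alpha(x))$, and an item of type B for all four $j\in\kappa(\beta(x))$.
An item of type C lies in $S(U_j)$ for all $j\notin\kappa(\alpha(x))\cup\kappa(\beta(x))$, and this union has at most six elements.
\end{proof}

\begin{proof}[Proof of \cref{thm:upper}]
By \cref{lem:to-system,prop:cover}, the conflict graph $H$ of $T$ and $T'$ has ten acyclic sets that cover each vertex at least four times.
The largest of them shows that $\las(H)\ge\nicefrac25\cdot|V(H)|$.
Now apply \cref{thm:BKUV}(i).
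\end{proof}

\section{A new lower bound}\label{sec:lower}

We return to the circle.
Two items $x$ and $y$ are \emph{linked} if their points appear in the clockwise order
\[
    g_x,\ a_y,\ b_x,\ g_y,\ a_x,\ b_y .
\]
This relation is symmetric, and it is preserved when we reflect the circle and exchange the colours.
Linked items are in conflict in both directions, so no acyclic set contains both.

\subsection{Bundles and frames}

A non-empty sequence $Z=(x_1,\dots,x_k)$ of items is a \emph{blue bundle} if the following two conditions hold.
\begin{itemize}
    \item In clockwise order, we meet $g_{x_1},\dots,g_{x_k}$, then $b_{x_k},\dots,b_{x_1}$, and then the red tips of $Z$.
    \item The blue tips of $Z$ are consecutive among all points of the system.
\end{itemize}
A \emph{red bundle} is defined in the same way, with the direction reversed and the colours exchanged.
A \emph{bundle} is a red or a blue bundle.
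Every interval of a bundle is again a bundle.

A \emph{frame} is a triangulated convex polygon, or a single edge, with one vertex $o$ designated as its \emph{root}.
The next lemma is our only geometric construction.
We refer to it as \emph{attaching} a frame to a bundle.

\begin{lemma}\label{lem:attach}
Let $Z$ be a bundle that is split into consecutive intervals $Z_1,\dots,Z_d$.
Consider a frame whose root $o$ has the neighbours $w_1,\dots,w_d$, in this order.
One can add items to the system and define a set $X_{vw}$ of items for each ordered pair $(v,w)$ of adjacent vertices so that the following holds.
\begin{alphaenumerate}
    \item We have $X_{ow_i}=Z_i$. For $v\ne o$, the set $X_{vw}$ has one new item for each triangle containing the edge $vw$, or a single new item if the frame is an edge.
    \item Every item of $X_{vw}$ is linked to every item of $X_{wv}$.
    \item For $v\ne o$, the items of $\bigcup_w X_{vw}$ form a bundle $Y_v$. In this bundle, they are sorted according to the order of their triangles around $v$.
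    \item The intervals $Z_1,\dots,Z_d$, and all bundles disjoint from $Z$, remain bundles.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
By symmetry, let $Z$ be blue.
Let $J$ be an open arc that contains the blue tips of $Z$ and no other point.
Choose disjoint arcs $I_v\subseteq J$ for the vertices $v\ne o$, in the order of the polygon, such that $I_{w_d},\dots,I_{w_1}$ appear clockwise.
Slide the blue tips of each $Z_i$ into the second half of $I_{w_i}$.
This does not change the cyclic order of the points.

We draw every edge of the frame as a thin band of parallel blue chords.
For an edge $vw$ that avoids $o$, the band runs between the second halves of $I_v$ and $I_w$.
It consists of the blue chords of $X_{vw}$, whose pivots lie in $I_v$, and those of $X_{wv}$, whose pivots lie in $I_w$.
At its end in $I_v$, the tips of $X_{wv}$ come clockwise before the pivots of $X_{vw}$.
Since the chords are parallel, the tips also come before the pivots at the other end.

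The band of an edge $ow_i$ consists of the existing blue chords of $Z_i$ and the new blue chords of $X_{w_io}$.
The new tips lie immediately before the first pivot of $Z_i$, and the new pivots lie immediately after the last blue tip of $Z_i$.

The frame is non-crossing, so the bands can be drawn without crossings.
They cross no other blue chord either, because each new chord lies within $J$ or runs alongside a chord of~$Z$.

Finally, for each $v\ne o$, place the red tips of the items with pivot in $I_v$ in the first half of $I_v$, in the reverse order of their pivots.
These red chords are nested and lie within $I_v$, so they cross no other red chord.
We obtain a chord system that satisfies~(a).

For~(b), let $x\in X_{vw}$ and $y\in X_{wv}$ with $w\ne o$.
The arc $I_w$ contains $a_y,b_x,g_y$ in this order.
If $v\ne o$, then $I_v$ contains $a_x,b_y,g_x$ in this order.
If $v=o$, then $a_x,b_y,g_x$ follow $J$ in this order by the definition of a bundle.
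In both cases, $x$ and $y$ are linked.

The items with pivot in $I_v$ form a red bundle, because their blue tips lie outside $I_v$.
Their pivots are sorted by the order of the edges around $v$.
If $X_{vw}$ has two items, we assign them to the two triangles at $vw$ in the matching order.
This proves~(c).

Every new point lies in $J$ or immediately before a pivot, and none lies between two blue tips of the same $Z_i$.
This proves~(d).
\end{proof}

For a triangle of an attached frame and one of its vertices $v\ne o$, the two items of $Y_v$ that belong to this triangle form its \emph{corner} at $v$.
By \cref{lem:attach}(c), the corners at $v$ split $Y_v$ into consecutive intervals.
We may therefore attach a further frame to $Y_v$ along this splitting.

\subsection{Enforcing inequalities}

Let $S$ be a random acyclic set that contains each item with probability at least $\rho$.
The \emph{excess} of a non-empty set $X$ of items is
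\[
    \ex(X)=\Pr[S\cap X\ne\emptyset]-\rho .
\]
It is non-negative and monotone under inclusion.
We abbreviate
\[
    \delta=1-2\rho,\qquad \tau=3\rho-1,\qquad \varepsilon_i=\ex(Z_i),
\]
where $Z_1,\dots,Z_d$ are the intervals of the bundle $Z$ under consideration.
Every triangle of a frame forces some excess on its corners.

\begin{lemma}\label{lem:triangle}
Let a frame be attached to $Z$ as in \cref{lem:attach}.
\begin{alphaenumerate}
    \item For a triangle that avoids $o$, the excesses of its three corners sum to at least $\tau$.
    \item For the triangle $ow_iw_{i+1}$, the excesses of its corners at $w_i$ and $w_{i+1}$ sum to at least $\tau+\varepsilon_i+\varepsilon_{i+1}-\ex(Z)$.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
In case~(b), regard $Z_i\cup Z_{i+1}$ as the corner at $o$.
Then each of the three corners is the union of two \emph{halves}, one for each incident side of the triangle.
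A half is a single item or one of $Z_i,Z_{i+1}$.

By \cref{lem:attach}(b), $S$ cannot meet both halves that belong to the same side.
Any two corners are joined by a side, so there is at most one corner of which $S$ meets both halves.
Hence the number of halves met by $S$ exceeds the number of corners met by $S$ by at most one.
Taking expectations gives
\[
    6\rho+\sum_{\text{halves }X}\ex(X)\;\le\;1+3\rho+\sum_{\text{corners }X}\ex(X).
\]
Both claims follow, since excesses are non-negative and $\ex(Z_i\cup Z_{i+1})\le\ex(Z)$.
\end{proof}

Let $Z$ be a bundle with intervals $Z_1,\dots,Z_d$.
We say that an inequality can be \emph{enforced} if we can add items so that it holds for every random set $S$ as above, while $Z_1,\dots,Z_d$ and all bundles disjoint from $Z$ remain bundles.
An enforced inequality stays valid when further items are added.
In particular, we can enforce inequalities for several disjoint bundles one after the other.

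The \emph{fan} of degree $d$ is the frame with the triangles $ow_iw_{i+1}$ for $1\le i<d$.
Adding an \emph{ear} on $w_iw_{i+1}$ means adding a triangle $w_iuw_{i+1}$ with a new vertex $u$.

\begin{lemma}\label{lem:gadgets}
For a bundle $Z$ with $d\le4$ intervals, one can enforce the following.
\begin{align}
    d&=1: & \varepsilon_1&\le\delta, \label{eq:1}\\
    d&=2: & \varepsilon_1+\varepsilon_2&\le3\delta-\tau, \label{eq:2}\\
    d&=3: & \varepsilon_1+2\varepsilon_2+\varepsilon_3&\le7\delta-3\tau, \label{eq:3}\\
    d&=4: & \varepsilon_1+3\varepsilon_2+3\varepsilon_3+\varepsilon_4&\le21\delta-11\tau. \label{eq:4}
\end{align}
\end{lemma}
\begin{proof}
For $d=1$, attach a single edge.
The new item is linked to all items of $Z$, so $\Pr[S\cap Z\ne\emptyset]\le1-\rho$, which is~\eqref{eq:1}.
The sequence $Z$ is still a bundle afterwards.
In the other three cases, we begin with this step, so that $\ex(Z)\le\delta$.

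For $d=2$, attach a single triangle and enforce~\eqref{eq:1} for $Y_{w_1}$ and $Y_{w_2}$.
\cref{lem:triangle} gives $\tau+\varepsilon_1+\varepsilon_2-\delta\le2\delta$, which is~\eqref{eq:2}.

For $d=3$, attach the fan of degree $3$.
Enforce~\eqref{eq:1} for $Y_{w_1}$ and $Y_{w_3}$, and~\eqref{eq:2} for the two corners at $w_2$.
Adding the inequalities of \cref{lem:triangle} for the two triangles gives
\[
    2\tau+\varepsilon_1+2\varepsilon_2+\varepsilon_3-2\delta\le2\delta+(3\delta-\tau),
\]
which is~\eqref{eq:3}.

For $d=4$, attach the fan of degree $4$ with an ear $w_2uw_3$.
Give the triangle $ow_2w_3$ weight $2$ and the other three triangles weight $1$.
The three corners at $w_2$ have weights $1,2,1$, in this order, and so do those at $w_3$.
Enforce~\eqref{eq:3} at $w_2$ and $w_3$, and~\eqref{eq:1} at $w_1$, $w_4$, and $u$.
The weighted sum of the inequalities of \cref{lem:triangle} gives
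\[
    5\tau+\varepsilon_1+3\varepsilon_2+3\varepsilon_3+\varepsilon_4-4\delta\le2(7\delta-3\tau)+3\delta,
\]
which is~\eqref{eq:4}.
\end{proof}

So far, we have bounded excesses from above.
A long fan turns these bounds into a lower bound on the excess of the whole bundle.

\begin{lemma}\label{lem:amplify}
For a bundle $Z$ with $d\ge3$ intervals, one can enforce
\[
    \ex(Z)\ge2\min_i\varepsilon_i+\eta_d,
    \qquad\text{where}\quad
    \eta_d=\frac{15\tau-22\delta}{3}+\frac{13\delta-11\tau}{3(d-1)} .
\]
\end{lemma}
\begin{proof}
Attach the fan of degree $d$ with an ear on each of the $d-1$ edges $w_iw_{i+1}$.
Give the triangles of the fan weight $3$ and the ears weight $1$.
Let $\Sigma$ be the weighted sum of the excesses of all corners at vertices other than $o$.
By \cref{lem:triangle},
\[
    \Sigma\ge(d-1)\Big(4\tau+6\min_i\varepsilon_i-3\ex(Z)\Big).
\]

At each of $w_2,\dots,w_{d-1}$, there are four corners with weights $1,3,3,1$, in this order, and we enforce~\eqref{eq:4} for them.
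For every other vertex $v\ne o$, we enforce~\eqref{eq:1} for the whole bundle $Y_v$.
Then $w_1$ and $w_d$ contribute at most $4\delta$ each to $\Sigma$, and each of the $d-1$ new vertices of the ears contributes at most $\delta$.
Hence
\begin{align*}
    \Sigma&\le(d-2)(21\delta-11\tau)+8\delta+(d-1)\delta\\
          &=(d-1)(22\delta-11\tau)-(13\delta-11\tau).
\end{align*}
Comparing the two bounds on $\Sigma$ and dividing by $3(d-1)$ proves the claim.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
Suppose that $15\tau>22\delta$.
Fix $d\ge3$ so large that $\eta_d>0$, and fix an integer $h>1/\eta_d$.
Start with $k=d^h$ items whose points appear in the clockwise order
\[
    g_1,\dots,g_k,\quad b_k,\dots,b_1,\quad a_k,\dots,a_1 .
\]
They form a chord system and a blue bundle $Z$.
Split $Z$ into $d$ intervals of equal length and apply \cref{lem:amplify}.
These intervals remain bundles.
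So we can treat each of them in the same way, and continue until all intervals are single items.

By \cref{lem:random}, the resulting system has a random acyclic set that contains each item with probability at least $\rho$.
By induction on $j$, every interval of length $d^j$ in the recursion has excess at least $j\eta_d$.
In particular, $\ex(Z)\ge h\eta_d>1$, which is impossible.

Therefore $15(3\rho-1)\le22(1-2\rho)$, that is, $\rho\le\nicefrac{37}{89}$.
For every $\epsilon>0$, there is thus a conflict graph $H$ with $\las(H)/|V(H)|<\nicefrac{37}{89}+\epsilon$.
By \cref{thm:BKUV}(ii), we have $\diam(\F_n)\ge(\nicefrac{141}{89}-2\epsilon)n$ for all sufficiently large $n$.
\end{proof}

\begin{remark}
The earlier constants appear as the first stages of this scheme.
For two single items, the construction behind~\eqref{eq:2} has nine items and gives $\tau\le3\delta$.
This is $\rho\le\nicefrac49$, the bound of~\cite{BKUV}.
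Using a fan without ears in \cref{lem:amplify}, with only~\eqref{eq:1} at its vertices, gives $\tau\le2\delta$.
This is $\rho\le\nicefrac37$, the bound of~\cite{BDKUV}.
Using~\eqref{eq:2} at the inner vertices of that fan already gives $2\tau\le3\delta$, and hence $\gamma\ge\nicefrac{19}{12}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that
\[
    \big(\nicefrac{141}{89}-o(1)\big)\,n\;\le\;\diam(\F_n)\;\le\;\nicefrac85\cdot(n-1).
\]
The lower bound carries over to every restricted type of flip in convex position, and to the maximum diameter over all point sets in general position.

We have not determined $\gamma$.
The two constants differ by $\nicefrac{7}{445}<0.016$, and we do not know whether either of them is tight.
By \cref{lem:to-system,lem:random}, the question of whether $\gamma<\nicefrac85$ has a purely combinatorial form.
Is there an $\epsilon>0$ such that every chord system has a random acyclic set containing each item with probability at least $\nicefrac25+\epsilon$?
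It would also be interesting to know whether $\nicefrac85\cdot n+O(1)$ flips suffice when the two edges of a flip must not cross.

\begin{thebibliography}{99}

\bibitem{ABB}
O.~Aichholzer, B.~Ballinger, T.~Biedl, M.~Damian, E.~D. Demaine, M.~Korman, A.~Lubiw, J.~Lynch, J.~Tkadlec, and Y.~Uno.
Reconfiguration of non-crossing spanning trees.
arXiv:2206.03879, 2022.

\bibitem{Happy}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber.
Counterexamples to the happy edge conjecture in plane spanning trees.
arXiv:2611.05300, 2026.

\bibitem{Structural}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber.
Structural properties of shortest flip sequences between plane spanning trees.
arXiv:2603.05205, 2026.

\bibitem{ADV}
O.~Aichholzer, J.~Dorfer, and B.~Vogtenhuber.
Constrained flips in plane spanning trees.
In \emph{Proc.\ GD}, 2025. arXiv:2508.15520.

\bibitem{AvisFukuda}
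D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Applied Mathematics}, 65:21--46, 1996.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{Journal of the ACM}, 41:153--180, 1994.

\bibitem{BDKUV}
H.~B. Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flip distance of non-crossing spanning trees: NP-hardness and improved bounds.
In \emph{Proc.\ SoCG}, LIPIcs 367, article 16, 2026. arXiv:2603.22262.

\bibitem{BKUV}
H.~B. Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{Proc.\ SODA}, 2025. arXiv:2410.23809.

\bibitem{BMPW}
N.~Bousquet, L.~de~Meyer, T.~Pierron, and A.~Wesolek.
Reconfiguration of plane trees in convex geometric graphs.
In \emph{Proc.\ SoCG}, LIPIcs 293, article 22, 2024.

\bibitem{BGNP}
N.~Bousquet, V.~Gledel, J.~Narboni, and T.~Pierron.
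A note on the flip distance between non-crossing spanning trees.
\emph{Computing in Geometry and Topology}, 2023.

\bibitem{Hernando}
M.~C. Hernando, F.~Hurtado, A.~M\'arquez, M.~Mora, and M.~Noy.
Geometric tree graphs of points in convex position.
\emph{Discrete Applied Mathematics}, 93:51--66, 1999.

\bibitem{Jones}
K.~F. Jones.
Minimum independence graphs with maximum degree four.
In \emph{Graphs and Applications (Boulder, 1982)}, pages 221--230. Wiley, 1985.

\bibitem{Pournin}
L.~Pournin.
The diameter of associahedra.
\emph{Advances in Mathematics}, 259:13--42, 2014.

\bibitem{STT}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{Journal of the American Mathematical Society}, 1:647--681, 1988.

\end{thebibliography}

\end{document}
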